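\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Space-time duality for Lévy processes]{Space-time duality for Lévy processes with two-sided jumps}
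\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the pairs of real Lévy processes which satisfy the duality law $x \, \pr(X_t \in dx) \, dt = t \, \pr(Y_x \in dt) \, dx$ for $t, x > 0$. Its classical instances are Zolotarev's duality for stable laws and Kendall's identity for processes without positive jumps. With no assumptions on moments, densities or the direction of jumps, we prove that the law holds if and only if the graphs of the two characteristic exponents bound a complex curve of finite type in a product of two half-planes. For processes with completely monotone jumps this amounts to the exponents being mutually inverse, and the same condition characterises the duality law for free convolution semigroups. In this class, the solutions which enter $(0, \infty)$ immediately and are unbounded above are given by an explicit formula involving two arbitrary complete Bernstein functions.
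\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Two classical results exchange the roles of time and space for a Lévy process. Zolotarev's duality expresses the density of a strictly stable law of index $\alpha \in [1, 2]$ on the positive half-line through that of a stable law of index $1/\alpha$; see \cite[Theorem~2.3.1]{zolotarev:book}. Kendall's identity relates a Lévy process without positive jumps to the subordinator of its first passage times; see \cite{kendall,zolotarev:id} and \cite[Corollary~VII.3]{bertoin}. Both say that two Lévy processes, $X = (X_t)_{t \ge 0}$ and $Y = (Y_x)_{x \ge 0}$, obey the \emph{duality law}
\begin{equation}
\label{eq:dual}
 x \, \pr(X_t \in dx) \, dt = t \, \pr(Y_x \in dt) \, dx \qquad \text{on } Q = \{t > 0, \, x > 0\} .
\end{equation}
By Fristedt's formula, \eqref{eq:dual} means that the ascending ladder process of $Y$ is that of $X$ with times and heights interchanged, up to the normalisation of local time.

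The two results have unrelated explanations: one rests on scaling, and the other on the absence of overshoots. It is therefore natural to ask which pairs of Lévy processes satisfy~\eqref{eq:dual}. The purpose of this article is to answer this question.

The earlier work known to us stays within the two classical families. Zolotarev~\cite{zolotarev:id} extended the duality law from stable to infinitely divisible distributions with one-sided jumps. Fourati~\cite{fourati} explained it at the level of paths for stable processes. Its consequences for fractional diffusion equations were studied in~\cite{bmn}, and for semistable processes without positive jumps in~\cite{kl}. Biane proved the analogue for free stable laws in the appendix to~\cite{bp}. Letac and Mora~\cite{lm} isolated the algebraic relation behind Kendall's identity, namely that two cumulant functions are locally inverse to each other up to sign, and called it \emph{reciprocity}. Reciprocity does not imply~\eqref{eq:dual}, however. The Poisson and gamma processes are reciprocal, but for them one side of~\eqref{eq:dual} is singular and the other is absolutely continuous. The right condition turns out to be a global one.

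\subsection{Main results}

All Lévy processes start at $0$ and are not killed. We call a process \emph{non-trivial} if it is neither deterministic nor non-increasing. The exponents $\psi$ and $\chi$ are defined by
\[
 \ex e^{u X_t} = e^{t \psi(u)} , \qquad \ex e^{v Y_x} = e^{x \chi(v)} , \qquad u, v \in i \R .
\]
Let $\hp = \{h \in \C : \re h > 0\}$ and $\T = (i \R)^2$. The graphs
\[
 \Gamma_X = \{(u, -\psi(u)) : u \in i \R\} , \qquad \Gamma_Y = \{(-\chi(v), v) : v \in i \R\}
\]
lie on the two faces of the boundary of $\hp^2$. We put $\Gamma = \Gamma_X \cup \Gamma_Y$, and we call the points of $\Gamma \cap \T$ \emph{corners}. The origin is the only corner, unless one of the processes is lattice-valued up to a drift. The set $\ol{\hp}{}^2 \setminus \T$ is the disjoint union of the half-planes
\[
 L(\theta, \xi) = \{\ell_{\theta, \xi}(h) : h \in \hp\} , \qquad \ell_{\theta, \xi}(h) = (i \xi + \theta h, \, -i \xi + (1 - \theta) h) ,
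\]
where $\theta \in [0, 1]$ and $\xi \in \R$.

\begin{definition}
We say that $\Gamma$ \emph{bounds a curve of finite type} if there is a closed complex analytic subset $V$ of $\hp^2$, of pure dimension one, whose closure $\ol{V}$ in $\C^2$ has the following properties.
\begin{enumerate}
\item[(V1)] $\ol{V} \setminus V \subseteq \Gamma$.
\item[(V2)] Near each point $(u_0, v_0) \in \Gamma_X$ other than a corner, $\ol{V}$ is the graph of a function $v(u)$ which is continuous on a half-disc $\{|u - u_0| \le \eps, \, \re u \ge 0\}$, holomorphic inside, and equal to $-\psi$ on the diameter. The symmetric statement holds for $\Gamma_Y$.
\item[(V3)] The number of points of $V \cap L(\theta, \xi)$ is bounded. For some finite set $\Theta$, these points stay in a bounded set when $(\theta, \xi)$ ranges over a compact subset of $((0, 1) \setminus \Theta) \times \R$.
\end{enumerate}
\end{definition}

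Informally, $-\psi$ can be continued analytically to the right until its values become imaginary, and there it is the inverse of $-\chi$. The continuation need not be single-valued.

\begin{theorem}
\label{thm:main}
Two non-trivial Lévy processes satisfy~\eqref{eq:dual} if and only if $\Gamma$ bounds a curve of finite type. In this case the curve can be chosen to meet every $L(\theta, \xi)$ in at most two points.
\end{theorem}

A Lévy process has \emph{completely monotone jumps} if its Lévy measure has a density which is a completely monotone function of $|x|$ on each half-line. Its exponent then extends holomorphically to the upper and lower half-planes $\C_+$ and $\C_-$. Moreover, $t \psi(u) / u$ is the $R$-transform of a free convolution semigroup $\nu^X_t$, and all free convolution semigroups arise in this way.

\begin{theorem}
\label{thm:cm}
For non-trivial Lévy processes $X$ and $Y$ with completely monotone jumps, the following are equivalent:
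\begin{enumerate}
\item[(a)] $X$ and $Y$ satisfy~\eqref{eq:dual};
\item[(b)] for $u \in \C_+$ and $v \in \C_-$, we have $v + \psi(u) = 0$ if and only if $u + \chi(v) = 0$;
\item[(c)] $x \, \nu^X_t(dx) \, dt = t \, \nu^Y_x(dt) \, dx$ on $Q$.
\end{enumerate}
\end{theorem}

Condition~(b) can be solved explicitly.

\begin{theorem}
\label{thm:param}
Let $A$ and $B$ be non-zero complete Bernstein functions such that $A(z) / B(-z)$ is not a real constant on $\C_+$. For $z \in \C_+$ put
\begin{equation}
\label{eq:param}
 u = z B(-z) , \qquad v = -z A(z) .
\end{equation}
Then the rules $\psi(u) = -v$ when $u \in \C_+$, and $\chi(v) = -u$ when $v \in \C_-$, define the exponents of two non-trivial Lévy processes with completely monotone jumps which satisfy~\eqref{eq:dual}.

Conversely, every pair of non-trivial Lévy processes with completely monotone jumps which satisfies~\eqref{eq:dual} and
\begin{equation}
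\label{eq:div}
 \int_0^1 \pr(X_t > 0) \, \frac{dt}{t} = \int_1^\infty \pr(X_t > 0) \, \frac{dt}{t} = \infty
\end{equation}
is of this form.
\end{theorem}

Condition~\eqref{eq:div} says that $X$ enters $(0, \infty)$ immediately and is unbounded above. The choice $B = 1$ gives Kendall's identity, and power functions give Zolotarev's duality.

\begin{remark}
Some restriction like~\eqref{eq:div} is needed in the converse part of Theorem~\ref{thm:param}; see Section~\ref{sec:ex:cp}. Theorems~\ref{thm:main} and~\ref{thm:cm} require no such restriction. We do not know whether (V3) follows from (V1) and (V2).
\end{remark}

\subsection{Idea of the proof}

Under~\eqref{eq:dual} the two processes share one Wiener--Hopf factor, so there are three factors in all, attached to three quadrants of the $(t, x)$ plane. Their product extends holomorphically to $\hp^2$, the domain corresponding to the missing quadrant, and $V$ is its zero set. Along $L(\theta, \xi)$ we factorise this product again, now using the two processes with added drifts, and Liouville's theorem leaves a polynomial of degree at most two. Factorisations indexed by quadrants are familiar from diffraction theory; see~\cite{radlow}.

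For the converse we move the contour in the Fourier inversion formula across $V$, from $\Gamma_X$ to $\Gamma_Y$. The link between moment conditions and boundaries of complex curves goes back to Wermer~\cite{wermer} and to Harvey and Lawson~\cite{hl}, and the use of slices by lines follows Dolbeault and Henkin~\cite{dh}. Their theorems do not apply here, because $\Gamma$ is unbounded and need not be locally rectifiable.

Theorem~\ref{thm:cm} rests on a formula for the law of $X_t$ as an integral over the curve on which $x u - t \psi(u)$ is real. This is the \emph{spine}, in the sense of~\cite{kwasnicki:rogers}, of the exponent of $X$ with an added drift. The technique of writing transition densities as integrals over the spine is due to Kwaśnicki~\cite{kwasnicki:sup}. The parameter $z$ in Theorem~\ref{thm:param} comes from uniformisation.

Section~\ref{sec:pre} collects known facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:curve}, and the other two theorems in Section~\ref{sec:cm}. Examples are given in Section~\ref{sec:ex}.

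\section{Preliminaries}
\label{sec:pre}

\subsection{Basic notation}

We denote by $C$ and $c$ positive constants which may change from line to line. Define
\[
 m_X(dt, dx) = t^{-1} \pr(X_t \in dx) \, dt \ \text{ on } \{t > 0\} , \qquad m_Y(dt, dx) = x^{-1} \pr(Y_x \in dt) \, dx \ \text{ on } \{x > 0\} .
\]
Thus \eqref{eq:dual} says that $m_X = m_Y$ on $Q$. For $\theta \in [0, 1]$ we write
\[
 s = \theta x + (1 - \theta) t , \qquad y = x - t .
\]
If $(u, v) = \ell_{\theta, \xi}(h)$, then
\begin{equation}
\label{eq:coord}
 u x + v t = i \xi y + h s , \qquad h = u + v , \qquad i \xi = (1 - \theta) u - \theta v .
\end{equation}

Let $X$ and $Y$ be non-deterministic. The zeros of $\re \psi$, and those of $\re \chi$, form a proper closed subgroup of $i \R$, so every bounded set contains finitely many corners. A corner $k$ lies on $\ell_{\theta, \xi}(i \R)$ exactly when $(\theta, \xi)$ belongs to the segment $\Sigma_k \subseteq [0, 1] \times \R$ given by the last equation in~\eqref{eq:coord}. We call $(\theta, \xi)$ \emph{regular} if it lies on no $\Sigma_k$. For each $\theta$, this excludes only countably many $\xi$.

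We use the elementary bound $\ex \min\{1, |X_t|\} \le C \sqrt{t}$ and the concentration inequality $\pr(a \le X_t \le a + 1) \le C / \sqrt{t}$, which holds uniformly in $a \in \R$ (see \cite[Section~48]{sato}). For $T \ge 1$, $\eps > 0$ and $\theta \in (0, 1]$, they give
\begin{equation}
\label{eq:int}
 \int_{\{t \le T\}} \min\{1, t + |x|\} \, dm_X < \infty , \qquad \int_{\{t > T\}} e^{-\eps |s|} \, dm_X \le \frac{C}{\sqrt{T}} \Bigl(1 + \frac{1}{\eps \theta}\Bigr) .
\end{equation}

\subsection{Wiener--Hopf factors}

Let $D$ be the unit disc in the $(t, x)$ plane. For $\theta \in (0, 1]$ put $E^+ = \{t > 0, \, s > 0\}$ and $E^- = \{t > 0, \, s \le 0\}$, and define
\begin{equation}
\label{eq:kappa}
 \kappa^\pm_{X, \theta}(u, v) = \exp \int_{E^\pm} (\ind_D - e^{u x + v t}) \, dm_X .
\end{equation}
The \emph{tube} of $\kappa^\pm_{X, \theta}$ is the set of $(u, v)$ such that $\re(u x + v t) \le 0$ on $E^\pm$. If $\re(u x + v t) \le -\eps |s|$ on $E^\pm$, then the integral converges absolutely by~\eqref{eq:int}, and in particular $\kappa^\pm_{X, \theta}(u, v) \ne 0$.

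Fristedt's formula states that, in suitable linear coordinates, $\kappa^\pm_{X, \theta}$ are the Laplace exponents of the bivariate ladder subordinators of the process $\theta X_t + (1 - \theta) t$; see \cite[Chapter~VI]{bertoin} or \cite[Chapter~6]{kyprianou}. These subordinators may be killed. In the compound Poisson case they are the strict ascending and the weak descending one. We need the following consequences.

\begin{proposition}
\label{prop:wh}
Each of $\kappa^\pm_{X, \theta}$ extends continuously to its tube, has non-negative real part, and is bounded by $C (1 + |u| + |v|)$. There is $c_X > 0$, independent of $\theta$, such that
\begin{equation}
\label{eq:wh}
 \kappa^+_{X, \theta} \, \kappa^-_{X, \theta} = -c_X (v + \psi(u)) \qquad \text{on } \T .
\end{equation}
\end{proposition}

Here~\eqref{eq:wh} follows from Frullani's integral for $\re v < 0$, and then from continuity. The factors are holomorphic in the interior of their tubes. By continuity they are also holomorphic along any complex half-plane contained in the tube.

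For $\theta \in [0, 1)$ we define $\kappa^\pm_{Y, \theta}$ in the same way, using $m_Y$ and the sets $\{x > 0, \, s > 0\}$ and $\{x > 0, \, s \le 0\}$. Their product is $-c_Y (u + \chi(v))$. We abbreviate
\[
 \kappa_X = \kappa^+_{X, 1} , \qquad \hat\kappa_X = \kappa^-_{X, 1} , \qquad \kappa_Y = \kappa^+_{Y, 0} , \qquad \hat\kappa_Y = \kappa^-_{Y, 0} .
\]
Both $\kappa_X$ and $\kappa_Y$ are integrals over $Q$. The tube of $\hat\kappa_X$ is $\{\re u \ge 0 \ge \re v\}$, and that of $\hat\kappa_Y$ is $\{\re v \ge 0 \ge \re u\}$.

Two further facts are used once. By Rogozin's theorem, if $\int_0^1 t^{-1} \pr(X_t > 0) dt < \infty$, then $X$ has bounded variation \cite[Section~47]{sato}. The ascending ladder height of a process of bounded variation has positive drift if and only if the process has positive drift \cite[Section~7.5]{kyprianou}.

\subsection{Pick and complete Bernstein functions}

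A \emph{Pick function} is a holomorphic function on $\C_+$ with non-negative imaginary part. By Rogers's theorem (\cite{rogers}; see \cite[Theorem~3.3]{kwasnicki:rogers}), the exponents of Lévy processes with completely monotone jumps are exactly the functions
\[
 \psi(u) = u N(u) , \qquad N \text{ a Pick function}, \qquad \lim_{\xi \to 0^+} \xi N(i \xi) = 0 ,
\]
extended to $\C_-$ by $\psi(\ol{u}) = \ol{\psi(u)}$. If the process is not deterministic, then $\im N > 0$ on $\C_+$.

A \emph{complete Bernstein function} is a holomorphic function on $\C \setminus (-\infty, 0]$ which is non-negative on $(0, \infty)$ and is a Pick function on $\C_+$; see~\cite{ssv}. If $A$ is a non-zero complete Bernstein function, then it is non-decreasing on $(0, \infty)$, and
\begin{equation}
\label{eq:cbf}
 0 \le \Arg A(z) \le \Arg z \ \text{ on } \C_+ , \qquad c A(|z|) \le |A(z)| \le C A(|z|) \ \text{ if } \lvert\Arg z\rvert \le \tfrac{3 \pi}{4} .
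\end{equation}

\section{Complex curves}
\label{sec:curve}

Throughout this section $X$ and $Y$ are non-trivial.

\subsection{Intersections with half-planes}

\begin{lemma}
\label{lem:stable}
Suppose that $V$ satisfies \textup{(V1)} and \textup{(V2)}. Every point $p \in \ol{V} \cap L(\theta, \xi)$ has a multiplicity $n \ge 1$ with the following property. For each small ball around $p$ and all $(\theta', \xi')$ close enough to $(\theta, \xi)$, the ball contains exactly $n$ points of $\ol{V} \cap L(\theta', \xi')$, counted with multiplicity. These points are distinct if $\theta' = \theta$ and $\xi' \ne \xi$. If $\theta \in \{0, 1\}$, then $n = 1$.
\end{lemma}

\begin{proof}
Let $0 < \theta < 1$. The set $V$ does not contain $L(\theta, \xi)$, since otherwise, by~(V1), all points of $\ell_{\theta, \xi}(i \R)$ would be corners. Hence a reduced local defining function of $V$ vanishes at $p$ to a finite order $n$ along $L(\theta, \xi)$. The count follows from Rouché's theorem. The points are distinct because the discriminant of the corresponding Weierstrass polynomial in $h$ is a non-zero holomorphic function of $\xi'$.

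Let $\theta = 0$. Then $p \in \Gamma_X$, and we may assume that $\re v(u) \ge c$ on the half-disc in~(V2). The points in question correspond to the fixed points of
\[
 u \mapsto \frac{i \xi' + \theta' v(u)}{1 - \theta'} .
\]
For $\theta' = 0$ there is clearly one. For small $\theta' > 0$ and $\xi'$ near $\xi$, this map sends the half-disc into a compact subset of its interior, so it has exactly one fixed point, and this point is simple. The case $\theta = 1$ is symmetric.
\end{proof}

\subsection{Construction of the curve}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Assume~\eqref{eq:dual}. Then $m_X$ and $m_Y$ are restrictions of one measure $m$ on $\{t > 0\} \cup \{x > 0\}$, and we write $\kappa = \kappa_X = \kappa_Y$.

\emph{Step 1.} Let $F = \kappa \, \hat\kappa_X \, \hat\kappa_Y$ on $\T$. By~\eqref{eq:wh}, $F$ has the continuous extensions
\begin{equation}
\label{eq:faces}
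 F = -c_X (v + \psi(u)) \, \hat\kappa_Y \ \text{ on } i \R \times \ol{\hp} , \qquad F = -c_Y (u + \chi(v)) \, \hat\kappa_X \ \text{ on } \ol{\hp} \times i \R .
\end{equation}
They are holomorphic in $v$ and in $u$, respectively, and bounded by $C (1 + |u| + |v|)^3$. After the Cayley transform in each variable, $(1 + u)^{-4} (1 + v)^{-4} F$ becomes a continuous function on the torus whose slices in either variable belong to the disc algebra. Its Fourier coefficients vanish unless both indices are non-negative, so it belongs to the bidisc algebra. Therefore $F$ extends to a continuous function of polynomial growth on $\ol{\hp}{}^2$, holomorphic in $\hp^2$, and this extension agrees with~\eqref{eq:faces}.

Let $V$ be the zero set of $F$ in $\hp^2$. Since $\hat\kappa_Y \ne 0$ on $i \R \times \hp$, the zeros of $F$ in this set are exactly the points of $\Gamma_X$, and they are simple in $v$. The same applies to $\hp \times i \R$ and $\Gamma_Y$. At a zero of $F$ in $\T$, one of the products $\kappa \hat\kappa_X$ and $\kappa \hat\kappa_Y$ vanishes, so such a zero is a corner. This proves~(V1).

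If $(u_0, v_0) \in \Gamma_X$ is not a corner, then by Rouché's theorem $F(u, \cdot)$ has exactly one zero $v(u)$ near $v_0$ for each $u \in \ol{\hp}$ near $u_0$. It equals $(2 \pi i)^{-1} \oint v \, \partial_v F / F \, dv$, which gives~(V2).

\emph{Step 2.} Fix a regular $(\theta, \xi)$ with $0 < \theta < 1$, and evaluate all functions at $\ell_{\theta, \xi}(h)$. For $h \in i \R$, none of the Wiener--Hopf factors vanishes, and~\eqref{eq:wh} gives
\[
 \frac{F}{\kappa^-_{X, \theta} \, \kappa^-_{Y, \theta}} = \frac{\kappa^+_{X, \theta} \, \kappa^+_{Y, \theta}}{\kappa} .
\]
By~\eqref{eq:coord}, the left-hand side extends holomorphically to $\re h > 0$, and the right-hand side to $\re h < 0$. By Morera's theorem they form an entire function $\Phi(h)$. Its zeros lie in $\hp$ and correspond to the points of $V \cap L(\theta, \xi)$.

The reciprocal of each factor in the denominators has non-negative real part, so it is bounded by $C (1 + |h|)^2 / \lvert\re h\rvert$. Thus $|\Phi(h)| \le C (1 + |h|)^C \lvert\re h\rvert^{-2}$. Averaging the subharmonic function $|\Phi|^{1/4}$ over unit discs, we see that $\Phi$ has polynomial growth, and hence it is a polynomial.

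The sets defining $\kappa^+_{X, \theta}$ and $\kappa^+_{Y, \theta}$ have union $\{s > 0\}$ and intersection $Q$. Therefore, for $\sigma > 0$,
\begin{equation}
\label{eq:phi}
 \Phi(-\sigma) = \exp \int_{\{s > 0\}} (\ind_D - e^{i \xi y - \sigma s}) \, dm .
\end{equation}
For $h = -\sigma \le -1$ we have $|\kappa| \ge \exp \int_Q (\ind_D - e^{-s}) dm > 0$, while $\kappa^+_{X, \theta}$ and $\kappa^+_{Y, \theta}$ are $O(\sigma)$. So the degree $d$ of $\Phi$ is at most two. By Lemma~\ref{lem:stable} and the density of regular $\xi$, every $L(\theta, \xi)$ meets $V$ in at most two points.

\emph{Step 3.} For $0 < \theta < 1$, $\xi \in \R$ and $\sigma > 0$, put
\[
 R(\theta, \xi, \sigma) = \int_{\{s > 0\}} s \, e^{i \xi y - \sigma s} \, dm .
\]
By~\eqref{eq:int} and its analogue for $Y$, this is a continuous function of $(\theta, \xi)$. For regular $(\theta, \xi)$, the logarithmic derivative of~\eqref{eq:phi} gives
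\begin{equation}
\label{eq:roots}
 R(\theta, \xi, \sigma) = \sum_{j = 1}^d \frac{1}{\sigma + h_j} ,
\end{equation}
where $h_j$ are the zeros of $\Phi$. For $\sigma \ge 2$ we have $\sigma s e^{-\sigma s} \le e^{-s}$. Dominated convergence then shows that $\sigma (R(\theta, \xi, \sigma) - R(\theta, 0, \sigma)) \to 0$ as $\sigma \to \infty$. It follows that $d = d(\theta)$ does not depend on $\xi$, and that
\begin{equation}
\label{eq:degree}
 \lim_{\sigma \to \infty} \sigma R(\theta, \xi, \sigma) = d(\theta) \qquad \text{for all } \xi \in \R .
\end{equation}
Since $m(Q) > 0$, we have $R(\theta, \xi, 1) \ne 0$ for $\xi$ near $0$, and so $d(\theta) \ge 1$.

We claim that $\{\theta : d(\theta) = 2\}$ is an interval, possibly empty. By dominated convergence, the right-hand side of~\eqref{eq:phi} is asymptotically equivalent, as $\sigma \to \infty$, to its value for $\xi = 0$. At the point $\ell_{\theta, 0}(-\sigma)$, the factors $\kappa^+_{X, \theta}$ and $\kappa^+_{Y, \theta}$ are the Laplace exponents of the ascending ladder heights of $\theta X_t + (1 - \theta) t$ and $(1 - \theta) Y_x + \theta x$, while $\kappa$ increases to $\exp m(Q \cap D)$. Hence $d(\theta) = 2$ if and only if $m(Q \cap D) < \infty$ and both ladder heights have positive drift.

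If $m(Q \cap D) = \infty$, then $d = 1$ everywhere. Otherwise $X$ and $Y$ have bounded variation, say with drifts $\delta_X$ and $\delta_Y$, and
\begin{equation}
\label{eq:two}
 d(\theta) = 2 \quad \iff \quad \theta \delta_X + 1 - \theta > 0 \ \text{ and } \ (1 - \theta) \delta_Y + \theta > 0 .
\end{equation}
The claim follows. Let $\Theta$ be the set of endpoints of this interval.

\emph{Step 4.} Suppose that the boundedness assertion of~(V3) fails. By Lemma~\ref{lem:stable}, there are regular $(\theta_n, \xi_n) \to (\theta, \xi)$, with $\theta \in (0, 1) \setminus \Theta$, along which some zero $h_j$ tends to infinity. We may assume that $d(\theta_n) = d(\theta)$ and that each zero converges in $\ol{\hp} \cup \{\infty\}$. Passing to the limit in~\eqref{eq:roots}, we write $R(\theta, \xi, \sigma)$ as a sum of fewer than $d(\theta)$ fractions $1 / (\sigma + h_j)$. This contradicts~\eqref{eq:degree}.
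\end{proof}

The following by-product is needed in Section~\ref{sec:param}.

\begin{corollary}
\label{cor:graph}
Assume~\eqref{eq:dual} and~\eqref{eq:div}. There is a continuous function $h : (0, 1) \times \R \to \ol{\hp}$, with $h(\theta, 0) = 0$, such that for regular $(\theta, \xi)$ the set $V \cap L(\theta, \xi)$ consists of the single point $\ell_{\theta, \xi}(h(\theta, \xi))$. The curve $V$ is smooth at this point.
\end{corollary}

\begin{proof}
The first part of~\eqref{eq:div} gives $m(Q \cap D) = \infty$. So $d = 1$ and $\Theta$ is empty. The zero of $\Phi$ is simple, and thus $dF \ne 0$ at the corresponding point. By Step~4 the zero is locally bounded. Since $R$ is continuous, the zero extends to a continuous function $h$ with $R = 1 / (\sigma + h)$.

For $\xi = 0$ this says that the image of $m$, restricted to $\{s > 0\}$, under the map $s$ is $s^{-1} e^{-s h(\theta, 0)} ds$. By the second part of~\eqref{eq:div} this measure is infinite on $(1, \infty)$, so $h(\theta, 0) = 0$.
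\end{proof}

\subsection{Contour deformation along the curve}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Let $V$ satisfy (V1)--(V3), and write $Z(\theta, \xi) = \ol{V} \cap \ell_{\theta, \xi}(\ol{\hp})$. This set consists of finitely many points of $L(\theta, \xi)$ and possibly some corners. In particular,
\[
 Z(0, \xi) \setminus \T = \{(i \xi, -\psi(i \xi))\} \setminus \T , \qquad Z(1, \xi) \setminus \T = \{(-\chi(-i \xi), -i \xi)\} \setminus \T .
\]

\emph{Step 1.} We assign multiplicities to the corners. Let $k$ be a corner and $(\theta_0, \xi_0) \in \Sigma_k$. Choose a ball $U$ around $k$ whose closure contains no other corner and no other point of $Z(\theta_0, \xi_0)$. By compactness, $Z(\theta, \xi)$ misses $\partial U$ for $(\theta, \xi)$ near $(\theta_0, \xi_0)$. By compactness and Lemma~\ref{lem:stable}, the total multiplicity of $Z(\theta, \xi) \cap U$ is locally constant for such $(\theta, \xi) \notin \Sigma_k$. It therefore takes one value $n_+$ above $\Sigma_k$ and one value $n_-$ below it. These values do not depend on $U$.

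Consider a nearby point $(\theta_1, \xi_1) \in \Sigma_k$. The points of $Z(\theta_1, \xi_1) \cap U$ other than $k$ persist on both sides of $\Sigma_k$. If $n'$ is their total multiplicity, then
\begin{equation}
\label{eq:count}
 n_\pm(\theta_0, \xi_0) = n_\pm(\theta_1, \xi_1) + n' .
\end{equation}
So $n_+ - n_-$ is constant along $\Sigma_k$. At the endpoint $\theta_0 = 0$ we can count on the line $\theta = 0$. This gives $n_+ = n_- = 1$ if $k \in \Gamma_X$, and $n_+ = n_- = 0$ otherwise. Hence $n_+ = n_-$ on all of $\Sigma_k$, and we take this number as the multiplicity of $k$.

By Lemma~\ref{lem:stable} and~\eqref{eq:count}, the total multiplicity of $Z(\theta, \xi)$ in a small ball around any point of $Z(\theta_0, \xi_0)$ is now constant for $(\theta, \xi)$ near $(\theta_0, \xi_0)$. Approximating by half-planes on which the points are distinct, we see from~(V3) that the total multiplicity of $Z(\theta, \xi)$ is bounded. Consequently, if $P$ is continuous on $[0, 1] \times \ol{\hp}{}^2$ and vanishes at infinity, then the sum with multiplicities
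\[
 S[P](\theta, \xi) = \sum_{p \in Z(\theta, \xi)} P(\theta, p)
\]
is continuous on $[0, 1] \times \R$.

\emph{Step 2.} Fix $\ph \in C_c^\infty(Q)$, and for $j = 1, 2$ put
\[
 P_j(\theta, u, v) = \iint \ph(t, x) \, s^{-j} e^{-u x - v t} \, dt \, dx .
\]
Integration by parts shows that on $\ol{\hp}{}^2$ these functions decay faster than any power of $|u| + |v|$, uniformly in $\theta$. By~\eqref{eq:coord} we have $|\xi| \le \max\{|u|, |v|\}$. So $S[P_1]$ and $S[h P_1 + P_2]$ are continuous and bounded by $C (1 + |\xi|)^{-2}$, and
\[
 I(\theta) = \frac{1}{2 \pi} \int_\R S[P_1](\theta, \xi) \, d\xi
\]
is continuous on $[0, 1]$. Parseval's identity gives
\[
 I(0) = \frac{1}{2 \pi} \int_\R \iint \frac{\ph(t, x)}{t} \, e^{-i \xi x + t \psi(i \xi)} \, dt \, dx \, d\xi = \int \ph \, dm_X ,
\]
and likewise $I(1) = \int \ph \, dm_Y$. It remains to show that $I(\theta') = I(\theta'')$ whenever $[\theta', \theta''] \subseteq (0, 1) \setminus \Theta$.

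\emph{Step 3.} We use $(\theta, \xi, h)$ as coordinates on $\hp^2$, and we let $\Pi$ be the projection onto $(\theta, \xi)$. By~\eqref{eq:coord}, the form $\omega = (1 - \theta) du - \theta \, dv$ equals $i \, d\xi + h \, d\theta$. For fixed $(t, x) \in Q$ and $g = e^{-u x - v t}$, the relation $d(\theta / s) = t s^{-2} d\theta$ yields
\[
 \frac{g}{s} \, \omega + \frac{g}{s^2} \, d\theta = \frac{g}{t} \, du + d\Bigl(\frac{\theta g}{t s}\Bigr) .
\]
Hence the differential of $\alpha = P_1 \omega + P_2 \, d\theta$ is a multiple of $du \wedge dv$, and $\alpha$ is closed on $V$. Furthermore, $\omega$ is of type $(1, 0)$ and $i \, \omega \wedge \ol{\omega} = 2 \re h \, d\theta \wedge d\xi$. So the Jacobian of $\Pi$ on $V$ is non-negative.

Let $\Omega = (\theta', \theta'') \times (-r, r)$. By~(V3) the part of $V$ over $\Omega$ is bounded, so its closure contains finitely many corners. Remove the corresponding segments $\Sigma_k$ from $\Omega$, and call the remaining set $\Omega'$. By~(V1), the restriction of $\Pi$ to $V$ is proper over $\Omega'$. For $\eta \in C_c^\infty(\Omega')$, Stokes's theorem on the normalisation of $V$ and the change of variables formula give
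\[
 0 = \int_V d(\eta \circ \Pi) \wedge \alpha = \int_{\Omega'} d\eta \wedge \beta , \qquad \beta = i \, S[P_1] \, d\xi + S[h P_1 + P_2] \, d\theta .
\]
Here we used that multiple points occur only over a null set of $(\theta, \xi)$, by Lemma~\ref{lem:stable}.

Thus $\beta$ is closed in the sense of distributions on each of the finitely many convex polygons which make up $\Omega'$. Since $\beta$ is continuous on $\ol{\Omega}$, its integral over the boundary of each polygon vanishes, and hence so does its integral over $\partial \Omega$. As $r \to \infty$, the contribution of the sides $\xi = \pm r$ tends to zero, and we obtain $I(\theta') = I(\theta'')$.
\end{proof}

\section{Completely monotone jumps}
\label{sec:cm}

\subsection{Transition probabilities}

In this subsection $X$ is a non-deterministic process with exponent $\psi(u) = u N(u)$, where $N$ is a Pick function. For $r > 0$ and $\im a \le 0$, consider the equation
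\begin{equation}
\label{eq:fix}
 1/g + N(r g) = a , \qquad g \in \C_+ .
\end{equation}
Its solutions are the fixed points of the self-map $g \mapsto 1 / (a - N(r g))$ of $\C_+$. This map is not the identity, because $\psi$ vanishes at $0$. By the Schwarz lemma there is at most one solution, and it is simple.

By the Bercovici--Voiculescu characterisation of free infinite divisibility \cite[Theorem~5.10]{bv}, there is a probability measure $\mu_r$ with $R$-transform $N(r g)$. This means that $G_r(a) = \int (a - b)^{-1} \mu_r(db)$ solves~\eqref{eq:fix} for all $a \in \C_-$. The measure $\nu^X_t$ is the image of $\mu_{1/t}$ under multiplication by $t$.

For subordinators, an integral identity linking the classical and free semigroups was obtained by Kuznetsov~\cite{kuznetsov}. We need a two-sided identity of this kind.

\begin{lemma}
\label{lem:mix}
For $t > 0$,
\begin{equation}
\label{eq:mix}
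 \pr(X_t / t \in da) = \int_0^\infty t^2 r e^{-t r} \mu_r(da) \, dr .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $N$ extends holomorphically to a neighbourhood of $0$, with real values on the real axis. Then $X_t$ has exponential moments. Also $G_r$ is holomorphic at infinity, so $\mu_r$ has compact support. Equation~\eqref{eq:fix} reads $g = a^{-1} (1 + \psi(r g) / r)$. Writing $[u^n]$ for the coefficient of $u^n$, we get from Lagrange's inversion formula
\[
 \int a^n \mu_r(da) = \frac{1}{n + 1} \, [g^n] \Bigl(1 + \frac{\psi(r g)}{r}\Bigr)^{n + 1} = \sum_{k = 0}^n \frac{n! \, r^{n - k}}{k! \, (n + 1 - k)!} \, [u^n] \psi(u)^k .
\]
So the $n$th moment of the right-hand side of~\eqref{eq:mix} is
\[
 \sum_{k = 0}^n \frac{n!}{k!} \, t^{k - n} [u^n] \psi(u)^k = \frac{n!}{t^n} \, [u^n] e^{t \psi(u)} = \ex (X_t / t)^n .
\]
These moments determine the law, which proves~\eqref{eq:mix} in this case.

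In general, the Nevanlinna measure of $N$ has no atom at $0$. Deleting its part on $(-1/n, 1/n)$ gives functions $N_n$ of the above kind which converge to $N$ locally uniformly. By Hurwitz's theorem the solutions of~\eqref{eq:fix} converge for $a \in \C_-$. Hence both sides of~\eqref{eq:mix} converge weakly.
\end{proof}

\begin{corollary}
\label{cor:density}
The absolutely continuous part of $m_X$ has density
\begin{equation}
\label{eq:density}
 \frac{1}{\pi t} \int_0^\infty e^{-\rho} \im u_\rho \, d\rho ,
\end{equation}
where $u_\rho$ is the solution of $x u - t \psi(u) = \rho$ in $\C_+$, and $u_\rho = 0$ if there is none. The singular part is either zero or of the form $t^{-1} e^{-\lambda t} \delta_{a t}(dx) \, dt$, with $\lambda > 0$ and $a \in \R$.
\end{corollary}

\begin{proof}
Let $a$ be real. A solution of~\eqref{eq:fix}, being simple, continues to nearby points of $\C_-$, so it equals $G_r(a - i0)$. Conversely, a boundary value $G_r(a - i0) \in \C_+$ solves~\eqref{eq:fix}. By the Stieltjes inversion formula, the absolutely continuous part of $\mu_r$ has density $\im g / \pi$ where a solution $g$ exists, and $0$ at almost every other point. Substituting $u = r g$, $a = x / t$ and $\rho = t r$ in~\eqref{eq:mix}, we obtain~\eqref{eq:density}.

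The singular part of $\mu_r$ is carried by those $a$ for which $G_r(a - i \eps) \to \infty$ as $\eps \to 0^+$. For such $a$, the function $N$ tends to $a$ along a curve going to infinity. By Lindelöf's theorem, $a = \lim_{\xi \to \infty} N(i \xi)$. So there is at most one such $a$, and it is the same for all $r$. By~\eqref{eq:mix}, the singular part of the law of $X_t$ is at most one atom. If an atom is present, then $X$ is a compound Poisson process with drift \cite[Theorem~27.4]{sato}, and the atom has mass $e^{-\lambda t}$, where $\lambda$ is the jump rate.
\end{proof}

\begin{lemma}
\label{lem:ext}
There is a zero-free holomorphic function on $\C_+ \times \C_-$ which agrees with $\hat\kappa_X$ wherever both are defined.
\end{lemma}

\begin{proof}
Replacing $\ind_D$ by $e^{-t}$ in~\eqref{eq:kappa} only changes a constant factor. For $\re u > 0 > \re v$, formula~\eqref{eq:mix} and Fubini's theorem therefore give
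\[
 \hat\kappa_X(u, v) = C \exp \int_0^\infty \int_{(-\infty, 0]} \Bigl(\frac{r}{(r + 1)^2} - \frac{r}{(r - v - a u)^2}\Bigr) \mu_r(da) \, dr .
\]
Let $(u, v)$ range over a compact subset of $\C_+ \times \C_-$, and let $a \le 0$. Then $-\im(v + a u)$ and $|v + a u|$ are both comparable with $1 + |a|$, so that $|r - v - a u| \ge c (1 + r + |a|)$. The integrand is thus bounded by
\[
 \frac{C}{1 + r} \, \min\Bigl\{1, \frac{1 + |a|}{1 + r}\Bigr\} .
\]
This bound is integrable. Indeed, using~\eqref{eq:mix} and keeping only $t \in [1/(2r), 1/r]$, we get
\[
 \int_1^\infty \int_\R \min\{1, |a| / r\} \, \mu_r(da) \, \frac{dr}{r} \le C \int_0^1 \ex \min\{1, |X_t|\} \, \frac{dt}{t} < \infty .
\]
So the double integral is holomorphic on $\C_+ \times \C_-$. On the boundary of the tube the two functions agree by continuity.
\end{proof}

Applied to $Y$ and combined with complex conjugation, the lemma gives the same assertion for $\hat\kappa_Y$, on the same set $\C_+ \times \C_-$.

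\subsection{Mutually inverse exponents}

Let $M_X$ and $M_Y$ be the zero sets of $v + \psi(u)$ and $u + \chi(v)$ in $\C_+ \times \C_-$. Condition~(b) says that $M_X = M_Y$. Note that $\T \cap (\C_+ \times \C_-)$ is a set of uniqueness for holomorphic functions on $\C_+ \times \C_-$.

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Assume~(a). By~\eqref{eq:wh},
\[
 c_X (v + \psi(u)) \, \hat\kappa_Y = c_Y (u + \chi(v)) \, \hat\kappa_X
\]
on $\T$. By Lemma~\ref{lem:ext} this extends to $\C_+ \times \C_-$, where $\hat\kappa_X$ and $\hat\kappa_Y$ have no zeros. This proves~(b).

Assume~(b), and let $t, x, \rho > 0$. A solution $u_\rho \in \C_+$ in~\eqref{eq:density} corresponds to a point $(u, v)$ of $M_X$ on the line $x u + t v = \rho$, because on this line $\im u > 0$ forces $\im v < 0$. In the formula for $m_Y$, the same point of $M_Y = M_X$ contributes $-\im v / x$ in place of $\im u / t$. These two numbers are equal, so the absolutely continuous parts of $m_X$ and $m_Y$ agree on $Q$.

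If $m_X$ has a singular part in $Q$, then by Corollary~\ref{cor:density} and Frullani's integral this part contributes to $\kappa_X$ a constant multiple of $p_X = \lambda - a u - v$, with $a, \lambda > 0$. Otherwise we put $p_X = 1$. Define $p_Y$ likewise. Then $\kappa_X p_Y = C \kappa_Y p_X$ on $\T$, and as before
\[
 (v + \psi(u)) \, p_Y \, \hat\kappa_Y = C (u + \chi(v)) \, p_X \, \hat\kappa_X \qquad \text{on } \C_+ \times \C_- .
\]
The functions $v + \psi(u)$ and $u + \chi(v)$ have the same zeros and non-vanishing gradients, so their ratio is holomorphic and zero-free. Hence $p_X$ and $p_Y$ have the same zeros in $\C_+ \times \C_-$. Each of them either equals $1$ or vanishes on a complex half-plane in this set, so they are proportional. Thus $\kappa_X = C \kappa_Y$. Taking logarithmic derivatives and using uniqueness of Laplace transforms, we obtain~(a).

Finally, define $m_X^\boxplus = t^{-1} \nu^X_t(dx) \, dt$ and $m_Y^\boxplus = x^{-1} \nu^Y_x(dt) \, dx$. A change of variables in~\eqref{eq:mix} gives
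\[
 \int \ph \, dm_X = \int_0^\infty \rho e^{-\rho} \int \ph(\rho t, \rho x) \, dm_X^\boxplus \, d\rho
\]
for $\ph \ge 0$, and the same holds for $Y$. So (c) implies~(a). For the converse, take $\ph = t e^{-\sigma t} \ind_E(x / t)$ on $Q$, with $\sigma > 0$ and $E \subseteq (0, \infty)$ compact. Then~(a) says that the finite integrals of $t (1 + \sigma t)^{-3} \ind_E(x / t)$ with respect to $m_X^\boxplus$ and $m_Y^\boxplus$ are equal. Uniqueness of generalised Stieltjes transforms gives~(c).
\end{proof}

\subsection{Parametrisation}
\label{sec:param}

The next lemma is a version of the well-known fact that $z A(z)$ has a holomorphic inverse on the upper half-plane. We include a short proof.

\begin{lemma}
\label{lem:inv}
Let $A$ be a non-zero complete Bernstein function. For each $w \in \C_+$ there is exactly one $z \in \C_+$ with $z A(z) = w$. It depends holomorphically on $w$, and $\tfrac{1}{2} \Arg w \le \Arg z \le \Arg w$.
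\end{lemma}

\begin{proof}
By~\eqref{eq:cbf}, the map $\zeta \mapsto \tfrac{1}{2} (\zeta + \log w - \log A(e^\zeta))$ sends the strip $\lvert\im \zeta\rvert < \pi$ into the strip $\lvert\im \zeta\rvert \le \tfrac{1}{2} (\pi + \Arg w)$. It is therefore a strict contraction in the hyperbolic metric, locally uniformly in $w$. So it has a unique fixed point $\zeta$, which is holomorphic in $w$. For $z = e^\zeta$, the fixed point equation reads $\log z + \log A(z) = \log w$. By~\eqref{eq:cbf} it forces the stated bounds on $\Arg z$, and for $z \in \C_+$ it is equivalent to $z A(z) = w$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:param}]
By Lemma~\ref{lem:inv}, each $v \in \C_-$ corresponds under~\eqref{eq:param} to exactly one $z \in \C_+$. Since $-u = (-z) B(-z)$, the complex conjugate of the lemma shows the same for each $u \in \C_+$. So $\psi$ and $\chi$ are well defined and holomorphic. By~\eqref{eq:cbf}, $A(z) / B(-z)$ is a Pick function. It is not a real constant, and thus
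\begin{equation}
\label{eq:ratio}
 0 < \Arg A(z) - \Arg B(-z) < \pi .
\end{equation}
Hence $\psi(u) / u \in \C_+$ for $u \in \C_+$, and $\chi(v) / v \in \C_-$ for $v \in \C_-$.

If $u \to 0$ or $v \to 0$ along the imaginary axis, then $\Arg z \in [\tfrac{\pi}{4}, \tfrac{3 \pi}{4}]$. By~\eqref{eq:cbf} we get $z \to 0$, and so both $u$ and $v$ tend to $0$. By Rogers's theorem, $\psi$ and $\chi$ are the exponents of non-deterministic processes with completely monotone jumps.

Both $M_X$ and $M_Y$ consist of the points~\eqref{eq:param} which lie in $\C_+ \times \C_-$, so they are equal. The open sets $\{z \in \C_+ : u \in \C_+\}$ and $\{z \in \C_+ : v \in \C_-\}$ are non-empty, and by~\eqref{eq:ratio} they cover $\C_+$. They therefore intersect, and $M_X$ contains a point $(u, v)$. This point lies on the line $x u + t v = \rho$ with $x = -\im v$, $t = \im u$ and $\rho = \im(u \ol{v})$, all of which are positive. Solutions persist for nearby $(t, x, \rho)$, so~\eqref{eq:density} shows that $m_X(Q) > 0$, and similarly $m_Y(Q) > 0$. Thus the processes are non-trivial, and Theorem~\ref{thm:cm} gives~\eqref{eq:dual}.
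\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:param}]
Since $\re \psi(i \xi) = -\xi \im N(i \xi) < 0$ for $\xi > 0$, and likewise for $\chi$, the origin is the only corner. So all $(\theta, \xi)$ with $\xi > 0$ are regular.

\emph{Step 1.} Let $W_0$ be the union of the sets $\ol{V} \cap L(\theta, \xi)$ with $\xi > 0$. By Corollary~\ref{cor:graph} and Lemma~\ref{lem:stable}, the coordinates $(\theta, \xi)$ map $W_0$ homeomorphically onto $[0, 1] \times (0, \infty)$. Attach the quadrants
\[
 W_1 = \{u \in \C_+ : \re u \le 0\} , \qquad W_2 = \{v \in \C_- : \re v \le 0\}
\]
to $W_0$ along the edges $\theta = 0$ (where $u = i \xi$) and $\theta = 1$ (where $v = -i \xi$), respectively. By~(V2) the result is a Riemann surface $W$, with $u$ and $v$ as local coordinates along the two seams. Setting $v = -\psi(u)$ on $W_1$ and $u = -\chi(v)$ on $W_2$, we get holomorphic functions $u$ and $w = -v$ on all of $W$.

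The surface has two analytic border arcs: the half-line $J_1 = \{u < 0\}$ adjacent to $W_1$, and the half-line $J_2 = \{v < 0\}$ adjacent to $W_2$. The set $W \cup J_1 \cup J_2$ is homeomorphic to the product of a compact interval and $(0, \infty)$. The second coordinate $r$ equals $\xi$, $|u|$ and $|v|$ on $W_0$, $W_1$ and $W_2$, respectively. In particular, $W$ is simply connected.

We have $w / u \in \C_+$ throughout $W$. On $W_1$ and $W_2$ this is Rogers's theorem, and on $W_0$ it follows from $\im(u \ol{v}) = \xi \re h > 0$. Choose the branches of $\log u$ and $\log w$ for which $\arg u \in [-\tfrac{\pi}{2}, \tfrac{\pi}{2}]$ and $\arg w \in [\tfrac{\pi}{2}, \tfrac{3 \pi}{2}]$ on $W_0$. Then both arguments are bounded on $W$, and
\begin{equation}
\label{eq:args}
 0 < \arg w - \arg u < \pi , \qquad \arg u \to \pi \ \text{ at } J_1 , \qquad \arg w \to 0 \ \text{ at } J_2 .
\end{equation}

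\emph{Step 2.} Since $W$ carries a non-constant bounded harmonic function, the uniformisation theorem gives a conformal map of $W$ onto the unit disc. By Schwarz reflection it extends to $J_1$ and $J_2$, and it maps them onto disjoint open arcs of the circle. We claim that these arcs cover almost all of the circle.

The functions $\log u$ and $\log w$ have bounded imaginary parts, so they have finite radial limits almost everywhere. Suppose that they do so at a point outside the two arcs. Along that radius $u$ and $v$ have finite non-zero limits, while the corresponding point leaves every compact subset of $W \cup J_1 \cup J_2$. As $r \le \max\{|u|, |v|\}$, we must have $r \to 0$. The point therefore eventually lies in $W_0$, and $\xi \to 0$.

Pass to a sequence along which $\theta \to \theta_0$, and let $h_0$ be the limit of $h = u + v$. The limits of $u$ and $v$ are $\theta_0 h_0$ and $(1 - \theta_0) h_0$, so $0 < \theta_0 < 1$ and $h_0 \ne 0$. But Corollary~\ref{cor:graph} gives $h_0 = h(\theta_0, 0) = 0$. This contradiction proves the claim.

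The complement of the two arcs thus consists of two points. After a Möbius transformation, we obtain a conformal map $z : W \to \C_+$ which sends $J_1$ onto $(-\infty, 0)$ and $J_2$ onto $(0, \infty)$.

\emph{Step 3.} Put $A(z) = w / z$ and $B(-z) = u / z$. The function $\arg w - \Arg z$ is bounded and harmonic on $\C_+$. By~\eqref{eq:args} it tends to $0$ on $(0, \infty)$, and its cluster values on $(-\infty, 0)$ lie in $[0, \pi]$. By the maximum principle $A$ is a Pick function, and by reflection it extends across $(0, \infty)$ with positive values. So $A$ is a complete Bernstein function.

Similarly, $\arg u - \Arg z$ tends to $0$ on $(-\infty, 0)$ and has cluster values in $[-\pi, 0]$ on $(0, \infty)$. So $B$ is a complete Bernstein function too. The ratio $A(z) / B(-z) = w / u$ is not real. The exponents defined by~\eqref{eq:param} agree with $\psi$ on $W_1$ and with $\chi$ on $W_2$, and hence everywhere.
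\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{One-sided jumps}

If $B = 1$, then $\psi(u) = u A(u)$ and $X$ has no positive jumps. The process $Y$ is its first passage subordinator, and~\eqref{eq:dual} is Kendall's identity.

That identity also yields two-sided solutions directly, with no assumption of complete monotonicity. Let $U^1$ and $U^2$ be independent Lévy processes which have no positive jumps and are unbounded above, and let $\tau^1$ and $\tau^2$ be their first passage times. Put $X_t = U^2(\tau^1_t)$ and $Y_x = U^1(\tau^2_x)$. On $Q$, both $m_X$ and $m_Y$ are then equal to
\[
 \int_0^\infty \pr(U^1_r \in dt) \, \pr(U^2_r \in dx) \, \frac{dr}{r} .
\]

\subsection{Stable and semistable processes}

Let $A(z) = z^{a - 1}$ and $B(z) = z^{b - 1}$, where $a, b \in [1, 2]$ and $(a, b)$ is neither $(1, 1)$ nor $(2, 2)$. Then $X$ is strictly stable, with index $\alpha = a / b$ and positivity parameter $\varrho = 1 - b + b / a$. The corresponding parameters of $Y$ are $1 / \alpha$ and $\alpha \varrho$. This is Zolotarev's duality in its full range.

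Now let $a, b \in (1, 2)$ and $\gamma > 0$, and replace $A$ by
\[
 A(z) = z^{a - 1} \exp(\eps \cos(\gamma \log z)) .
\]
Since $\lvert\im \cos(\gamma \log z)\rvert \le \sinh(\gamma \Arg z)$ on $\C_+$, this is a complete Bernstein function for small $\eps > 0$. With $q = e^{2 \pi / \gamma}$ we have $\psi(q^b u) = q^a \psi(u)$ and $\chi(q^a v) = q^b \chi(v)$. We obtain a duality between semistable processes of indices $a / b$ and $b / a$. In contrast to the setting of~\cite{kl}, both processes jump in both directions.

\subsection{Normal inverse Gaussian processes}

For $\vartheta \in [0, \tfrac{\pi}{2}]$, the process with exponent $\psi(u) = \cos \vartheta - \sqrt{1 - (u + \sin \vartheta)^2}$ has the well-known density
\[
 \frac{t \, K_1(\sqrt{t^2 + x^2})}{\pi \sqrt{t^2 + x^2}} \, e^{t \cos \vartheta + x \sin \vartheta} .
\]
By inspection, \eqref{eq:dual} holds when $Y$ is the process with parameter $\tfrac{\pi}{2} - \vartheta$. Both graphs lie on the conic $(u + \sin \vartheta)^2 + (v + \cos \vartheta)^2 = 1$.

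\subsection{Exponentially distributed jumps}
\label{sec:ex:cp}

Let $X$ and $Y$ be compound Poisson processes with unit rate and standard exponential jumps, so that $\psi(u) = \chi(u) = u / (1 - u)$. Both sides of~\eqref{eq:dual} have density
\[
 e^{-t - x} \sum_{n = 1}^\infty \frac{(t x)^n}{n! \, (n - 1)!} ,
\]
and both graphs lie on the hyperbola $u v = u + v$. By~\eqref{eq:two}, $d(\theta) = 2$ for all $\theta \in (0, 1)$, so the bound in Theorem~\ref{thm:main} is attained. The exponent is bounded on $i \R$, whereas by~\eqref{eq:cbf} and Lemma~\ref{lem:inv} every exponent given by~\eqref{eq:param} is unbounded. Hence~\eqref{eq:div} cannot be dropped from Theorem~\ref{thm:param}.

\end{document}
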